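\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pot}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal squeezing estimates for Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact totally disconnected planar set can be enlarged, by adding a set of Hausdorff dimension at most one, to a Cantor set $Q$ whose complement has squeezing function at least $1-\epsilon\min\{1,\dist(z,Q)\}$. No Cantor set admits a better rate, and this rate forces infinite length. Every slower rate is attained by a Cantor set of finite length. For Cantor sets in a line we find the best rate, which is logarithmic, together with its sharp constant.
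\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which the squeezing function $S_\Omega$ of a domain $\Omega\subset\P^1$ can tend to one at the boundary (definitions and further references are in Section 2). Two results are our point of departure:
\begin{itemize}
\item[(1)] near a Dini-smooth boundary point one has $1-S_\Omega(z)\leq C\dist(z,b\Omega)$, as shown by Nikolov and Andreev \cite{NA};
\item[(2)] for every $\epsilon>0$ there is a Cantor set $Q\subset[0,1]^2$ of area greater than $1-\epsilon$ whose complement satisfies $S_\Omega\geq1-\epsilon$ and $S_\Omega(z)\to1$ as $z\to Q$, as shown by Arosio, Forn\ae ss, Shcherbina and Wold \cite[Theorem 1.1]{AFSW}.
\end{itemize}
The proof of (2) is by compactness and gives no rate, and the estimate in (1) can fail already for $C^1$ boundaries \cite{DFW,NA}. Our main result is that this estimate can nevertheless hold for a Cantor set, with an arbitrarily small constant, and that the set can be prescribed up to a one-dimensional addition.

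For a compact set $K\subset\C$ we write $d_K(z):=\min\{1,\dist(z,K)\}$ and $d_K(\infty):=1$. A gauge is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\mathcal H^h$ is the associated Hausdorff measure. Length means $\mathcal H^1$. Throughout, $\Omega=\P^1\setminus Q$.

\begin{theorem}\label{main}
Let $E$ be a compact totally disconnected subset of a domain $U\subset\C$, let $h$ be a gauge with $h(t)/t\to0$ as $t\to0$, and let $\epsilon>0$. Then there is a Cantor set $Q$ with $E\subset Q\subset U$ and $\mathcal H^h(Q\setminus E)=0$, such that
\begin{equation}\label{linear}
S_\Omega(z)\geq1-\epsilon\, d_Q(z)\qquad\text{for all }z\in\Omega.
\end{equation}
\end{theorem}

If $E\subset(0,1)^2$ has area greater than $1-\epsilon$, we get (2) with a linear rate. If $h(t)=t/\log(e+1/t)$ and $E$ has Hausdorff dimension $s\in[1,2]$, then $Q$ has dimension $s$. So \eqref{linear} occurs in every dimension from one to two. Smaller dimensions are impossible, since sets of length zero are removable for bounded holomorphic functions by Painlev\'e's theorem. (Whether a Cantor set of dimension less than two can have $\inf S_\Omega>0$ is asked in an unprinted passage of the arXiv source file of \cite{AFSW}.)

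The next theorem shows that the rate in Theorem \ref{main} cannot be improved, and that the gauge $h(t)=t$ cannot be allowed.

\begin{theorem}\label{thm2}
Let $Q\subset\C$ be any Cantor set, and put
$$
\ell:=\limsup_{\Omega\ni z\to Q}\frac{1-S_\Omega(z)}{d_Q(z)}.
$$
Then
\begin{itemize}
\item[(1)] $\ell>0$,
\item[(2)] if $\ell<\infty$, every non-empty relatively open subset of $Q$ has infinite length, and
\item[(3)] if $Q\subset\R$, then $\displaystyle\limsup_{\Omega\ni z\to Q}\,(1-S_\Omega(z))\log\frac1{d_Q(z)}\geq\frac{\pi^2}2$.
\end{itemize}
\end{theorem}

Parts (2) and (3) are sharp in their turn.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[(1)] Let $\psi:(0,1]\to(0,\infty)$ be continuous and non-decreasing, with $\psi(t)/t\to\infty$ as $t\to0$. Then there is a Cantor set $Q$ of finite length such that $S_\Omega\geq1-\psi(d_Q)$ on $\Omega$.
\item[(2)] For every $\epsilon>0$ there is a Cantor set $Q\subset[0,1]$ of length greater than $1-\epsilon$ such that $S_\Omega\geq1-\epsilon$ on $\Omega$ and
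$$
\limsup_{\Omega\ni z\to Q}\,(1-S_\Omega(z))\log\frac1{d_Q(z)}=\frac{\pi^2}2.
$$
\end{itemize}
\end{theorem}

\section{A Cantor set that behaves like a smooth boundary - Proof of Theorem \ref{main}}

We write $\triangle$ for the unit disk, $B_r(p)$ for the open disk with centre $p$ and radius $r$, and $K(r)$ for the \emph{closed} $r$-neighbourhood of $K$. For a domain $W\subset\P^1$ and $z\in W$, the number $S_W(z)$ is the supremum of those $r$ for which some injective holomorphic $\varphi:W\to\triangle$ satisfies $\varphi(z)=0$ and $B_r(0)\subset\varphi(W)$. It is zero if there is no such map.

The function was introduced by Deng-Guan-Zhang \cite{DGZ} (2012), following Liu-Sun-Yau \cite{LSY} (2004) and Yeung \cite{Y} (2009). A linear boundary estimate for strictly pseudoconvex domains is due to Forn\ae ss-Wold \cite{FW} (2015). Diederich-Forn\ae ss-Wold \cite{DFW} (2016) showed that a faster rate characterises the ball among bounded $C^2$ domains, and Theorem \ref{thm2}(1) is an analogue of this. Finitely connected planar domains were studied by Ng-Tang-Tsai \cite{NTT} (2020), Gumenyuk-Roth \cite{GR} (2020), Solynin \cite{S} (2021) and \"Okten \cite{O} (2021), and disks with infinitely many punctures by Kumar \cite{K} (2022). For Cantor sets we know of no improvement on \cite{AFSW}.

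From \cite{AFSW} we take the general plan: cut a compact set into smaller and smaller pieces, use circular slit maps at each stage, and pass to the limit by semicontinuity. What we add is a way to cut that almost preserves the Lipschitz constants of the harmonic functions which determine the radii of the slits.

A \emph{configuration} is a non-empty compact set $K\subset\C$ with finitely many components $K_1,\dots,K_m$, none of which is a point. Its complement may be disconnected. Let $H(K)$ be the space of continuous real functions on $\P^1$ that are harmonic off $K$ and constant on each $K_i$. These constants can be prescribed arbitrarily, and each $u\in H(K)$ has finite Dirichlet integral $D(u)=\int|\nabla u|^2\,dA$. The \emph{flux} of $u$ out of $K_i$ is
$$
q_i(u):=\frac1{2\pi}\int u\,\Delta\chi_i\,dA,
$$
where $\chi_i\in C_c^\infty(\C)$ equals one near $K_i$ and zero near $K\setminus K_i$. The fluxes do not depend on the $\chi_i$, and their sum is zero. If $f$ is continuous on $\P^1$, constant on each $K_i$, and has finite Dirichlet integral, Green's formula reads
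\begin{equation}\label{green}
\int\nabla u\cdot\nabla f\,dA=-2\pi\sum_iq_i(u)f(K_i).
\end{equation}
Taking $f=u$ and counting dimensions, we see that every vector with sum zero is the flux vector of some $u\in H(K)$, unique up to a constant. Below, $\|\cdot\|$ and $\osc$ denote the supremum norm and the oscillation on $\P^1$.

\begin{definition}
Set $\Pot(K):=\{u\in H(K):\sum_i|q_i(u)|\leq2\}$. Let $L(K)\in[0,\infty]$ be the supremum of the Lipschitz constants on $\C$ of the functions in $\Pot(K)$, and set
$$
\Phi_K(z):=\min_{a\in K}\sup_{u\in\Pot(K)}|u(z)-u(a)|,\qquad
e(K',K):=\sup_{v\in\Pot(K')}\inf_{u\in\Pot(K)}\|v-u\|.
$$
\end{definition}

The functions in $\Pot(K)$ have uniformly bounded oscillation. If $K$ is connected they are constant, so $L(K)=0$ and $\Phi_K=0$.

\begin{lemma}\label{slit}
If configurations $K^n$ converge to a Cantor set $Q$ in the Hausdorff distance, then $1-S_\Omega(z)\leq\liminf_n\Phi_{K^n}(z)$ for all $z\in\Omega$.
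\end{lemma}

\begin{proof}
Let $K$ be a configuration, $W$ a component of $\P^1\setminus K$, $z\in W$ and $a\in K$. Let $N_1,\dots,N_k$ be the components of $\P^1\setminus W$, with $a\in N_1$; none is a point. By \cite[Theorem 15.6.2]{Co} there is a conformal map $\varphi$ of $W$ onto $\triangle$ minus $k-1$ arcs of circles centred at $0$, with $\varphi(z)=0$, under which $N_1$ corresponds to $b\triangle$. Let $r_j$ be the radius of the slit corresponding to $N_j$, $j\geq2$.

Let $u$ be continuous on $\P^1$, harmonic on $W$ and constant on each $N_i$, with flux $1$ out of $N_1$, $-1$ out of $N_j$, and $0$ out of the others. The function $-\log|\varphi|$ has a logarithmic pole at $z$, has boundary values $0$ on $N_1$ and $\log(1/r_i)$ on $N_i$, and has no flux out of $N_i$ for $i\geq2$. Green's second identity for these two functions gives
$$
\log(1/r_j)=u(z)-u(a).
$$
(This is a form of the classical equations for the radii; compare \cite[Section 3]{GR}.) Each $bN_i$ is connected, so it lies in one component of $K$, and $u$ is constant near any other component of $K$ in $N_i$. Hence $u\in\Pot(K)$. Since $1-r_j\leq\log(1/r_j)$, we get $1-S_W(z)\leq\Phi_K(z)$.

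Now let $W_n$ be the component of $\P^1\setminus K^n$ containing $z\in\Omega$. As $\Omega$ is connected, each of its compact subsets lies in $W_n$ for large $n$. So $\P^1\setminus W_n\to Q$ in the Hausdorff distance. By \cite[Lemma 2.6]{AFSW}, such convergence implies $\limsup_nS_{W_n}(z)\leq S_\Omega(z)$.
\end{proof}

We will use Beurling's projection theorem \cite[Theorem III.9.2]{GM} in the following form. Let $0<t\leq R/2$, and let $f\geq0$ be continuous on $\overline B_R(a)$ and subharmonic inside, with a zero on every circle $bB_{t'}(a)$, $t\leq t'\leq R$. Then
\begin{equation}\label{beurling}
\max_{\overline B_t(a)}f\leq\min\big\{\theta,2\sqrt{t/R}\big\}\max_{\overline B_R(a)}f,\qquad\theta:=0.95.
\end{equation}
Indeed, comparison with a radial slit gives the factor $\frac4\pi\arctan\sqrt{2x/(1+x^2)}$, where $x=t/R$.

\begin{lemma}\label{capacity}
Let $A,B$ be components of a configuration $K$. Suppose that $D(f)\geq\kappa>0$ for every continuous $f$ of finite Dirichlet integral with $f=0$ on $A$ and $f=1$ on $B$. Then $|v(A)-v(B)|\leq2\pi/\kappa$ for all $v\in\Pot(K)$.
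\end{lemma}

\begin{proof}
We may assume that $v(A)=0$ and $v(B)=t>0$. Let $f=\min\{1,v^+/t\}$. The negative fluxes of $v$ add up to at least $-1$, so \eqref{green} gives $tD(f)=\int\nabla v\cdot\nabla f\,dA\leq2\pi$.
\end{proof}

\begin{lemma}\label{compare}
For every configuration $K$ there are $C,\delta_0>0$ with the following property. Let $K'\subset K(\delta_0)$ be a configuration, $\sigma\geq0$ and $0\leq\delta\leq\delta_0$. Suppose that for each $v\in\Pot(K')$ there is $u\in H(K)$ with $\|v-u\|\leq\sigma+\delta\osc v$. Then $e(K',K)\leq C(\sigma+\delta)$.

If $K'\subset K$, such a $u$ exists whenever the oscillation of $v$ on each $K_i$ is at most $\sigma+\delta\osc v$.
\end{lemma}

\begin{proof}
Fix the $\chi_i$, and take $\delta_0$ so small that they are locally constant near $K(\delta_0)$. Then $\frac1{2\pi}\int v\Delta\chi_i\,dA$ is the total flux of $v$ out of the components of $K'$ in $K_i(\delta_0)$. With $\tau=\|v-u\|$ we get $\sum|q_i(u)|\leq2(1+C_1\tau)$, where $C_1$ depends only on $K$. Subtracting a constant from $u$ and $v$, we may assume that $u(\infty)=0$. Then $\tilde u:=u/(1+C_1\tau)$ belongs to $\Pot(K)$.

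Let $M_0$ bound the oscillations in $\Pot(K)$. We have
$$
\tau\leq\sigma+\delta\osc v\leq\sigma+\delta\big(M_0(1+C_1\tau)+2\tau\big).
$$
If $\delta_0(C_1M_0+2)\leq1/2$, this gives $\tau\leq2\sigma+2M_0\delta$. It remains to note that $\|v-\tilde u\|\leq(1+C_1M_0)\tau$. For the last assertion, let $u(K_i)$ be a value of $v$ on $K_i$ and apply the maximum principle.
\end{proof}

\begin{lemma}\label{barrier}
Let $K,K'$ be configurations and $\rho>0$.
\begin{itemize}
\item[(a)] If $v\in H(K')$ and $|v(z)-v(a)|\leq\lambda|z-a|$ whenever $a\in K'$ and $|z-a|<\rho$, then $v$ is $\lambda$-Lipschitz.
\item[(b)] If $K'$ is a union of closed disks of radius $r$, and its components are at least $\rho$ apart, then
$$
L(K')\leq\Big(1+\frac\rho r\Big)\Big(L(K)+\frac{2e(K',K)}\rho\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is the standard translation argument. For $|t|<\rho$ the function $v(z+t)-v(z)$ is harmonic off $K'\cup(K'-t)$, is bounded by $\lambda|t|$ on this set, and vanishes at infinity. So it is bounded by $\lambda|t|$ everywhere.

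(b) Let $v\in\Pot(K')$ and $\overline B_r(c)\subset K'$, and suppose that $|v-v(c)|\leq M$ on $bB_{r+\rho}(c)$. The disk $B_{r+\rho}(c)$ meets only one component of $K'$. So for $r\leq|z-c|\leq r+\rho$ the maximum principle gives
\begin{equation}\label{logbarrier}
|v(z)-v(c)|\leq M\,\frac{\log(|z-c|/r)}{\log(1+\rho/r)}\leq\frac M\rho\Big(1+\frac\rho r\Big)\dist(z,B_r(c)).
\end{equation}
We may take $M=L(K)\rho+2e(K',K)$, and (a) applies.
\end{proof}

Fix $E$ and $h$ as in Theorem \ref{main}. Call $K$ \emph{admissible} if $K=X(R)$, where $R>0$ and $X\supset E$ is a configuration whose components $X_i$ are more than $2R$ apart, and if $L(K)<\infty$. Before cutting such a set, we create inward corners on its boundary. The cuts will reach the boundary only at these corners, where the gradients of our functions vanish.

\begin{lemma}\label{corners}
Let $K=X(R)$ be admissible, $0<r<R/2$ and $\eta>0$. There is a finite union $F\subset K$ of closed disks of radius $r$ such that
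\begin{itemize}
\item[(i)] no two of the boundary circles are tangent, and no three have a common point,
\item[(ii)] the union $O_i$ of the open disks lying in $K_i$ is connected, contains $X_i$, and has diameter at least $R$, and
\item[(iii)] $L(F)\leq L(K)+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\rho>0$, smaller than the distances between the $K_i$, such that $(1+\rho/r)L(K)<L(K)+\eta$. Let $0<s<\min\{r,\rho\}$. In each connected open set $\{\dist(\cdot,X_i)<R-r\}$ choose finitely many centres, so that every point of its closure is at distance less than $s$ from one of them. A small perturbation gives (i). The open disks cover this connected set, which gives (ii).

Every point of $K$ is within distance $s$ of $F$. By \eqref{logbarrier} with $M=\osc v$, the oscillation of any $v\in\Pot(F)$ on $K_i$ is at most $Cs\osc v$, with $C$ independent of $s$. So $e(F,K)\to0$ as $s\to0$ by Lemma \ref{compare}, and (iii) follows from Lemma \ref{barrier}(b).
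\end{proof}

\begin{prop}\label{step}
Let $K$ be admissible and $\eta>0$. There is an admissible $K'\subset K$ such that
\begin{itemize}
\item[(1)] $L(K')\leq L(K)+\eta$,
\item[(2)] the components of $K'$ have diameter less than $\eta$, and each component of $K$ contains at least two of them, and
\item[(3)] $K'\setminus E(\eta)$ is covered by finitely many disks $D_j$ of diameter less than $\eta$ with $\sum h(\diam D_j)<\eta$.
\end{itemize}
\end{prop}

\begin{proof}
Write $K=X(R)$, fix $0<r<\min\{R,\eta\}/10$, and take $F$ from Lemma \ref{corners} with $L(F)\leq L(K)+\eta/2$. Its components are $F_i=\overline O_i$. Put $O=\bigcup O_i$. The boundary $bF$ consists of finitely many circular arcs, which we call \emph{sides}; their endpoints are the \emph{corners}. Exactly two sides meet at each corner, and the complement of $F$ has an angle strictly between $0$ and $\pi$ there.

\smallskip
\emph{Step 1: a skeleton for $F$.} From the midpoint of each side $\beta$ draw a segment $J_\beta$ towards the centre $c_\beta$ of its circle. Take these segments shorter than $r$ and pairwise disjoint. In each $O_i$ choose a continuum containing $E\cap O_i$ and the inner endpoints of the segments in $F_i$.

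Take a square grid of mesh less than $r/10$. Let $Z$ be the union of the closed squares that meet these continua, and $Y\subset Z$ the union of those that meet $E$. If the grid is fine enough, then $Z\subset O$ and, since $E$ is totally disconnected, the components of $Y$ have diameter less than $r$. Shorten each $J_\beta$ so that it meets $Z$ only at its inner endpoint. Let $\Gamma$ be the union of $Y$, the edges of the squares of $Z$, and the $J_\beta$. Each $\Gamma\cap F_i$ is connected.

On each of these edges that is not contained in $Y$, choose an interior point lying on no $J_\beta$. Call the chosen points $\zeta_1,\dots,\zeta_k$. Fix $s>0$ so small that the closed axis-parallel squares of side $4s$ centred at the $\zeta_j$ are disjoint, lie in $O$, and meet $\Gamma$ only in the interior of the edge through $\zeta_j$. In each of these squares use Cartesian coordinates in which $\zeta_j=0$ and the edge is horizontal. Remove $(-s,s)\times\{0\}$ and add the two segments $\{\pm s\}\times[0,s]$. Call the resulting compact set $\Gamma'$.

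\smallskip
\emph{Step 2: the set $K'$.} Let $n$ be a positive integer, and let $w>0$ be small, depending on $n$. At each $\zeta_j$ add the segments
$$
[-s,s/2]\times\{3\nu w\}\quad(\nu\text{ even}),\qquad[-s/2,s]\times\{3\nu w\}\quad(\nu\text{ odd}),\qquad0\leq\nu\leq n.
$$
They form two interlocking combs, attached to the left and the right vertical segment respectively.

Let $\beta^w$ be the side $\beta$ with the open disks of radius $Tw$ about its endpoints removed. Since sides meet at positive angles, we can fix $T$, depending only on $F$, so that the $\beta^w$ are at least $5w$ apart for small $w$. Remove from $J_\beta$ its outer part of length $w$, and attach to it the arc $c_\beta+(1-w/r)(\beta^w-c_\beta)$. Let $X'$ be the set obtained from $\Gamma'$ in this way, and put $K':=X'(w)$. For small $w$ we have $E\subset X'$, $K'\subset F$, and
\begin{equation}\label{sides}
\beta^w\subset K'\quad\text{for every side }\beta.
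\end{equation}

The components of $X'$ are at least $3w$ apart when $w$ is small. Indeed, $\Gamma'$ does not depend on $w$, two interlocking combs are $3w$ apart, and two of the new arcs are at least $3w$ apart. All other distances between pieces of different components stay bounded below as $w\to0$.

Each component of $X'$ lies within distance $3r$ of a single vertex of the grid or of a single component of $Y$. So the components of $K'$ have diameter at most $8r<\eta$. By \eqref{sides}, $\diam(K'\cap F_i)\to\diam F_i>10r$ as $w\to0$. This proves (2).

For fixed $n$, the set $X'\setminus Y$ lies in a bounded number of segments and circular arcs of bounded length. Hence $K'\setminus Y(w)$ is covered by $O(1/w)$ disks of diameter $4w$. As $Y(w)\subset E(\eta)$ and $h(4w)/w\to0$, we get (3) for small $w$.

\smallskip
\emph{Step 3: the oscillation on $K'\cap F_i$.} From now on $C$ denotes constants independent of $n$ and $w$. Let $v\in\Pot(K')$. A function that equals $0$ on one comb and $1$ on the interlocking one changes by $1$ across each of $n$ rectangles of length $s$ and height $3w$. So its Dirichlet integral is at least $ns/(3w)$. By Lemma \ref{capacity}, the values of $v$ on the two combs differ by at most $6\pi w/(ns)$. Since $\Gamma\cap F_i$ is connected, any two components of $K'\cap F_i$ are linked by a chain of at most $k$ pairs of combs. So the oscillation of $v$ on $K'\cap F_i$ is at most $Cw/n$.

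\smallskip
\emph{Step 4: the oscillation on $F_i$.} Put $M=\osc v$ and $f=(v-\max_{K'\cap F_i}v)^+$. Then $f\leq M$, $f$ vanishes on $K'\cap F_i$, and $f$ is subharmonic outside the other components of $F$. Suppose that $\mu:=\max_{F_i}f>0$. This maximum is attained on $bF_i$, and hence, by \eqref{sides}, in $\overline B_{Tw}(p)$ for some corner $p$.

Choose coordinates with $p=0$ in which $\overline B_{r_0}(0)\setminus F_i$ lies in a sector $|\arg z|\leq\vartheta<\pi/2$ and does not meet $F$. Fix $\alpha>1$ with $\alpha\vartheta<\pi/2$. The numbers $r_0,\vartheta,\alpha$ can be chosen to depend only on $F$. In the sector, $\mathrm{Re}\,z^\alpha$ is harmonic and comparable to $|z|^\alpha$. So the maximum principle in $B_{r_0}(0)\setminus F_i$ gives
$$
f(z)\leq\mu+CM|z|^\alpha\qquad(|z|\leq r_0).
$$
By \eqref{sides}, $f$ has a zero on every circle $|z|=t$ with $Tw\leq t\leq2Tw$. Therefore \eqref{beurling} gives $\mu\leq\theta(\mu+CM(2Tw)^\alpha)$, that is, $\mu\leq CMw^\alpha$. The same holds for $-v$. Together with Step 3, this bounds the oscillation of $v$ on $F_i$ by $Cw/n+Cw^\alpha\osc v$.

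\smallskip
\emph{Step 5: conclusion.} Lemma \ref{compare} gives $e(K',F)\leq C(w/n+w^\alpha)$. The set $K'$ is a union of closed disks of radius $w$, and its components are at least $w$ apart. For $0<\lambda<1$, Lemma \ref{barrier}(b) with $\rho=\lambda w$ yields
$$
L(K')\leq(1+\lambda)\Big(L(F)+\frac C\lambda\Big(\frac1n+w^{\alpha-1}\Big)\Big).
$$
We obtain (1) by choosing first $\lambda$ small, then $n$ large, and finally $w$ small.
\end{proof}

\emph{Proof of Theorem \ref{main}:}
Choose a non-degenerate continuum $X$ with $E\subset X\subset U$, and $R>0$ with $K^0:=X(R)\subset U$. Then $K^0$ is admissible and $L(K^0)=0$. Put $\epsilon'=\epsilon/(1+\diam K^0)$. Applying Proposition \ref{step} with $\eta_n=2^{-n}\epsilon'$, $n\geq1$, we get $K^0\supset K^1\supset\cdots$ with $L(K^n)\leq\epsilon'$.

By (2), $Q:=\bigcap K^n$ is a Cantor set, and $E\subset Q\subset U$. For $n\geq m$ we have $Q\setminus E(\eta_m)\subset K^n\setminus E(\eta_n)$. So (3) gives $\mathcal H^h(Q\setminus E(\eta_m))=0$ for all $m$, and hence $\mathcal H^h(Q\setminus E)=0$.

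Every $u\in\Pot(K^n)$ is $\epsilon'$-Lipschitz and attains its extrema on $K^n$, so $\osc u\leq\epsilon$. Taking $a\in Q\subset K^n$ nearest to $z$, we find $\Phi_{K^n}(z)\leq\epsilon\,d_Q(z)$. Now \eqref{linear} follows from Lemma \ref{slit}.
$\hfill\square$

\section{Upper bounds for arbitrary Cantor sets - Proof of Theorem \ref{thm2}}

All three statements are trivial unless $S_\Omega(z)\to1$ as $z\to Q$, so we assume this. We may then replace $1-S_\Omega$ by $\log(1/S_\Omega)$ in both upper limits.

First we check that $\Omega$ is regular for the Dirichlet problem. Let $z_n\to Q$, and choose embeddings $\varphi_n:\Omega\to\triangle$ with $\varphi_n(z_n)=0$ and $B_{s_n}(0)\subset\varphi_n(\Omega)$, where $s_n\to1$. The Kobayashi distance in $\Omega$ from $z_n$ to $\infty$ tends to infinity, so $|\varphi_n(\infty)|\to1$. Hence the Green's function satisfies $G_\Omega(z_n,\infty)\leq-\log|\varphi_n(\infty)|\to0$, which implies regularity.

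Let $\gamma\subset\C\setminus Q$ be a smooth Jordan curve such that the parts $A$ and $B$ of $Q$ inside and outside $\gamma$ are non-empty. Let $\omega$ be continuous on $\P^1$ and harmonic on $\Omega$, with $\omega=0$ on $A$ and $\omega=1$ on $B$. As in \eqref{green}, the flux of $\omega$ out of $A$ is $D(\omega)/2\pi$. The following lemma adapts the potential-theoretic approach of Gumenyuk and Roth \cite{GR} to the annulus.

\begin{lemma}\label{upper}
For all $z\in\Omega$,
$$
\log\frac1{S_\Omega(z)}\geq\frac{2\pi}{D(\omega)}\min\{\omega(z),1-\omega(z)\}.
$$
\end{lemma}

\begin{proof}
Let $\varphi:\Omega\to\triangle$ be an embedding with $\varphi(z)=0$ and $B_s(0)\subset\varphi(\Omega)$. Let $V\subset\triangle$ be the domain bounded by $\varphi(\gamma)$. Exactly one of the two components of $\Omega\setminus\gamma$ is mapped into $V$. Let $f$ be the one of the functions $\omega$, $1-\omega$ that tends to $1$ at $Q$ in this component. Extend $f\circ\varphi^{-1}$ by $1$ on the compact set $N=V\setminus\varphi(\Omega)$, and by $0$ on the rest of $\C\setminus\varphi(\Omega)$.

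The extension $g$ is continuous, vanishes on $b\triangle$, and is subharmonic off $N$. It is superharmonic on $V$, with Riesz measure $\mu=-\Delta g/2\pi$ carried by $N$. By conformal invariance of the flux, $\mu(N)=D(\omega)/2\pi$. Subtracting from $g$ the Green potential of $\mu$ in $\triangle$, we get a subharmonic function on $\triangle$ with boundary values zero. Since $|\zeta|\geq s$ on $N$, it follows that
\[
f(z)=g(0)\leq\int\log\frac1{|\zeta|}\,d\mu(\zeta)\leq\frac{D(\omega)}{2\pi}\log\frac1s.\qedhere
\]
\end{proof}

\emph{Proof of Theorem \ref{thm2}:}
(1) Take a disk in $\Omega$ with a point $a\in Q$ on its boundary, and choose $\gamma$ with $a\in A$. As $z\to a$ along the radius, $\omega(z)\to0$, while $\omega(z)\geq c|z-a|$ for some $c>0$ by Harnack's inequality. So $\ell>0$ by Lemma \ref{upper}.

(2) For any $\gamma$ as above, $u=2\pi\omega/D(\omega)$ is subharmonic inside $\gamma$, and its Riesz measure $\nu$ there is a probability measure on $A$. By Lemma \ref{upper}, $u\leq(\ell+1)d_Q$ near $A$. For all $a\in A$ and all sufficiently small $t$, Jensen's formula gives
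$$
\nu(\overline B_t(a))\log2\leq\max_{bB_{2t}(a)}u\leq2(\ell+1)t.
$$
By the mass distribution principle, $\mathcal H^1(A)\geq1/(3\ell+3)$. This bound does not depend on $\gamma$, and every non-empty relatively open subset of $Q$ contains arbitrarily many disjoint sets of the form $A$.

(3) The set $\R\setminus Q$ has bounded components $(p-w,p+w)$ with $w$ arbitrarily small. Let $A$ and $B$ be the parts of $Q$ to the left and to the right of $p$, and let $R=\diam Q$. With the argument taken in $[-\pi,\pi]$, the function
$$
\frac12+\Big(\frac12-\frac{|\arg(z-p)|}\pi\Big)\min\Big\{1,\frac{|z-p|}w,\frac R{|z-p|}\Big\}
$$
equals $0$ on $A$ and $1$ on $B$. Its Dirichlet integral is $\frac2\pi\log(R/w)+O(1)$, so $D(\omega)\leq\frac2\pi\log(1/w)+O(1)$ by the Dirichlet principle. At some point $z\in(p-w,p+w)$ we have $\omega(z)=1/2$. Then $d_Q(z)\leq w$, and Lemma \ref{upper} gives
$$
\log\frac1{S_\Omega(z)}\geq\frac{\pi^2}{2\log(1/w)+O(1)}.
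$$
Letting $w\to0$ completes the proof.
$\hfill\square$

\section{Cantor sets of finite length - Proof of Theorem \ref{thm3}}

For part (1) we replace the combs by short parallel arcs and omit the thickening. The Lipschitz constants then grow from step to step, but at each step they are bounded independently of the width of the cuts, and this suffices.

Set $\psi(t)=\psi(1)$ for $t>1$. Let $\Lambda(K)$ be the least constant such that $|u(a)-u(b)|\leq\Lambda(K)\psi(|a-b|)$ for all $u\in\Pot(K)$ and all $a\neq b$. By an \emph{arc} we now mean a closed segment or a closed circular arc. A \emph{net} is a configuration $K$ that is a finite union of arcs and has $L(K)<\infty$.

\begin{lemma}\label{net}
Let $K$ be a net and $\eta>0$. There is a net $K'$ at Hausdorff distance less than $\eta$ from $K$, with components of diameter less than $\eta$, such that $\mathcal H^1(K')\leq\mathcal H^1(K)+\eta$ and $\Lambda(K')\leq\Lambda(K)+\eta$.
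\end{lemma}

\begin{proof}
We may assume that the arcs of $K$ meet only at endpoints. Choose interior points $\zeta_1,\dots,\zeta_k$ of the arcs, $k\geq1$, such that the components of $K\setminus\{\zeta_1,\dots,\zeta_k\}$ have diameter less than $\eta/2$. Near $\zeta_j$ use normal coordinates $(x,y)$, where $x$ is arc length from $\zeta_j$ and $y$ is the signed distance to the arc. The coordinate curves are again arcs. Fix $0<s<\eta/(20k)$ so small that the boxes $|x|,|y|\leq2s$ are disjoint, contain no endpoints, and meet $K$ exactly in $\{y=0\}$, and that the coordinates distort distances by a factor of at most two in each box.

For small $w>0$, remove $(0,10w)\times\{0\}$ in each box, and add the arcs $\{0\}\times[0,10w]$ and $[0,s]\times\{10w\}$. Then add the circle of radius $w$ about every endpoint of every arc of the resulting set. This defines $K'$. For small $w$ its Hausdorff distance to $K$ is at most $20w$, and its length is at most $\mathcal H^1(K)+\eta$. Its components are at least $3w$ apart, and their diameters lie between $100w$ and $\eta$. Below, $C$ denotes constants independent of $w$.

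We first show that $e(K',K)\leq Cw$. Let $v\in\Pot(K')$ and $M=\osc v$. Because of the strips $[10w,s]\times[0,10w]$, Lemma \ref{capacity} applies across each cut with $\kappa=1/(Cw)$. So the oscillation of $v$ on each set $K'\cap K_i(20w)$ is at most $\sigma:=Cw$. Let $c_i$ be a value of $v$ on this set, and let $u\in H(K)$ equal $c_i$ on $K_i$. The fluxes of $u$ are bounded by $CM$, so $u$ is $CM$-Lipschitz, since $L(K)<\infty$.

The norm $\tau=\|v-u\|$ is attained at a point $b\in K\cup K'$, say $b\in K_i(20w)$. On $B_{40w}(b)$ we have $|u-c_i|\leq CMw$. On this disk the function $(|v-c_i|-\sigma)^+$ is subharmonic, is at most $\tau+CMw$, and vanishes on $K'$. Since $K'$ meets every circle $bB_t(b)$ with $20w\leq t\leq40w$, \eqref{beurling} gives
$$
\tau\leq|v(b)-c_i|+CMw\leq\sigma+\theta(\tau+CMw)+CMw.
$$
Thus $\tau\leq Cw+Cw\osc v$, and $e(K',K)\leq Cw$ by Lemma \ref{compare}. In particular,
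\begin{equation}\label{scale}
|v(z)-v(a)|\leq Cw\qquad\text{if }|z-a|\leq w.
\end{equation}

Next we show that $L(K')\leq C$. Let $K''$ be obtained from $K'$ by filling in the new circles. By the maximum principle $v$ is constant inside each of them, so $v\in H(K'')$. A point $a\in bK''$ lies either on a new circle, or on an arc at distance at least $w$ from its endpoints. In both cases $K'$ contains the intersection of $B_{w/2}(a)$ with a line, or with a circle of radius at least $w$, through $a$.

This crosscut divides $B_{w/2}(a)$ into two parts. In each part, the harmonic measure of $bB_{w/2}(a)$ extends by reflection to a harmonic function on $B_{w/4}(a)$ that is bounded by one and vanishes at $a$. So it is at most $C|z-a|/w$. The function $|v-v(a)|$ is subharmonic on $B_{w/2}(a)$ and vanishes on the crosscut. Hence \eqref{scale} gives $|v(z)-v(a)|\leq C|z-a|$ for $|z-a|<w/2$. The same inequality follows for interior points $a$ of $K''$, by moving $a$ towards $z$ until it reaches $bK''$ or $z$. Lemma \ref{barrier}(a) now gives $L(K')\leq C$.

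Finally, choose $t_0>0$, independent of $w$, such that $L(K')t\leq\eta\psi(t)$ for $t\leq t_0$. Then take $w$ so small that $2e(K',K)\leq\eta\psi(t_0)$. Treating $|a-b|\leq t_0$ and $|a-b|>t_0$ separately, we get $\Lambda(K')\leq\Lambda(K)+\eta$.
\end{proof}

\emph{Proof of Theorem \ref{thm3}(1):}
Let $K^0$ be a circle of length one, so that $\Lambda(K^0)=0$, and put $t_{-1}=1$. Given the net $K^n$, choose $0<t_n<t_{n-1}/2$ so small that the components of $K^n$ are more than $2t_n$ apart, and that $K^n(t_n)$ is covered by disks of diameter $4t_n$ whose diameters add up to at most $5\mathcal H^1(K^n)$. Obtain $K^{n+1}$ from Lemma \ref{net}, with $\eta$ smaller than $t_n/2$, than $2^{-n-1}$, and than a third of the diameter of each component of $K^n$.

The sets $K^n(t_n)$ decrease, the diameters of their components tend to zero, and each component contains at least two components of the next set. So their intersection $Q$ is a Cantor set, and $K^n\to Q$ in the Hausdorff distance. Since $\mathcal H^1(K^n)\leq2$, we have $\mathcal H^1(Q)\leq10$. Since $\Lambda(K^n)\leq1$, we have $\Phi_{K^n}\leq\psi(d_{K^n})$ off $K^n$, and Lemma \ref{slit} applies.
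$\hfill\square$

\medskip
For part (2), let $K\subset\R$ be a configuration, that is, a finite union of disjoint closed intervals. Put $\Psi_K=\Phi_K\log(1/d_K)$ off $K$ and $\Psi_K=0$ on $K$. Applying \eqref{beurling} to $|u-u(a)|$ on disks of a fixed radius about the points $a\in K$, we get $\Phi_K\leq C\sqrt{d_K}$. Hence
\begin{equation}\label{zero}
\Psi_K(z)\to0\quad\text{as }d_K(z)\to0.
\end{equation}

\begin{lemma}\label{gap}
Let $p$ be an interior point of an interval of $K$, and let $\eta>0$. For all small $w>0$ the set $K'=K\setminus(p-w,p+w)$ satisfies
$$
\Phi_{K'}\leq\Phi_K+\eta\qquad\text{and}\qquad\Psi_{K'}\leq\max\{\Psi_K,\pi^2/2\}+\eta.
$$
\end{lemma}

\begin{proof}
Fix $R>0$ with $[p-2R,p+2R]\subset K$. Let $A$ and $B$ be the intervals of $K'$ immediately to the left and to the right of $p$. If $f=0$ on $A$ and $f=1$ on $B$, then $\int|\nabla f|^2\,|dz|\geq2/(\pi t)$ on almost every circle $bB_t(p)$, $w<t<R$. So Lemma \ref{capacity} gives, for $v\in\Pot(K')$,
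$$
|v(A)-v(B)|\leq\sigma:=\frac{\pi^2}{\log(R/w)}.
$$
By \eqref{beurling} on $B_R(p)$ we have $(|v-v(A)|-\sigma)^+\leq2\sqrt{w/R}\,\osc v$ on the gap. Hence $e(K',K)\to0$ as $w\to0$, by Lemma \ref{compare}. In particular $\osc v\leq C$, where $C$ again denotes constants independent of $w$. The first inequality follows from
\begin{equation}\label{far}
\Phi_{K'}\leq\Phi_K+2e(K',K).
\end{equation}

Let $a\in K'$ be nearest to $z$, and $d=|z-a|$. We claim that if $d$ is less than a constant independent of $w$, then
\begin{equation}\label{near}
|v(z)-v(a)|\leq\sigma\min\big\{\tfrac12,2\sqrt{d/w}\big\}+C\sqrt d.
\end{equation}
If $|a-p|\geq R/2$, this follows from \eqref{beurling} on a disk of fixed radius about $a$. Otherwise we may assume that $a\in A$, so that $\mathrm{Re}\,z\leq p$. Let $\omega$ be the bounded harmonic function on the complement of the rays $(-\infty,p-w]$ and $[p+w,\infty)$, with values $0$ on the first and $1$ on the second. Then $\omega(z)\leq1/2$ by symmetry and the maximum principle. Also $\omega(z)\leq2\sqrt{d/w}$, by \eqref{beurling} on $B_{2w}(a)$ if $d\leq w$, and trivially if $d>w$. The function
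$$
g=v-v(A)-(v(B)-v(A))\,\omega
$$
is bounded by $C$. In $B_R(a)$ it vanishes on $K'$ and is harmonic off $K'$. So $|g(z)|\leq C\sqrt d$ by \eqref{beurling}, which proves \eqref{near}.

For small $w$, the function $\min\{\frac12,2\sqrt{d/w}\}\log(1/d)$ is largest at $d=w/16$. Thus \eqref{near} gives
$$
\Psi_{K'}(z)\leq\frac{\pi^2}2\cdot\frac{\log(16/w)}{\log(R/w)}+C\sqrt d\,\log\frac1d.
$$
So there is $t_0\in(0,1)$ such that, for all small $w$, we have $\Psi_{K'}\leq\pi^2/2+\eta$ where $d_{K'}\leq t_0$. Elsewhere, \eqref{far} and $d_K\leq d_{K'}$ give $\Psi_{K'}\leq\Psi_K+2e(K',K)\log(1/t_0)$, and the last term tends to zero with $w$.
\end{proof}

\emph{Proof of Theorem \ref{thm3}(2):}
Start with $K^0=[0,1]$, so that $\Phi_{K^0}=0$. Obtain $K^n$ from $K^{n-1}$ by applying Lemma \ref{gap} at the midpoint of a longest interval, with $\eta=2^{-n}\epsilon$ and $2w<2^{-n}\epsilon$. Then $Q=\bigcap K^n$ is a Cantor set of length greater than $1-\epsilon$. Since $\Phi_{K^n}\leq\epsilon$, Lemma \ref{slit} gives $S_\Omega\geq1-\epsilon$.

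For $m>n$ we have $\Psi_{K^m}\leq\max\{\Psi_{K^n},\pi^2/2\}+2^{-n}\epsilon$. Letting $m\to\infty$ and using Lemma \ref{slit} again,
$$
(1-S_\Omega(z))\log\frac1{d_Q(z)}\leq\max\Big\{\Psi_{K^n}(z),\frac{\pi^2}2\Big\}+2^{-n}\epsilon.
$$
Let $z\to Q$, use \eqref{zero}, and then let $n\to\infty$. This shows that the upper limit is at most $\pi^2/2$, and equality follows from Theorem \ref{thm2}(3).
$\hfill\square$

\end{document}
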